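\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 0.1}
\newtheorem*{maintwo}{Theorem 0.2}

\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\git}{/\!/}
\newcommand{\AM}{\overline{M}_{0,0}(\bbP^r,d)}
\newcommand{\AMN}{\overline{M}_{0,n}(\bbP^r,d)}
\newcommand{\SMN}{\overline{\calM}_{0,n}(\bbP^r,d)}

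\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[A canonical quotient construction of $\AMN$]{A canonical quotient construction of the moduli space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the stack of genus $0$ stable maps, in every degree and for every projective target, from the action of $PGL_2$ on tuples of binary forms. For the target $\mathbb{P}^r$ it is a connected component of the stack of equivariant branchvarieties, and $\overline{M}_{0,n}(\mathbb{P}^r,d)$ is the normalization of the Chow quotient. This extends Kapranov's description of $\overline{M}_{0,n}$ to stable maps. It follows that $\overline{M}_{0,0}(\mathbb{P}^r,d)$ is a single normalized blow-up of the GIT quotient along an ideal of resultants, and is the Proj of an explicit ring of classical invariants.
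\end{abstract}

\maketitle

An $n$-pointed \emph{stable map} of genus $0$ is a morphism $\mu:C\to\bbP^r$ from a nodal tree of projective lines with $n$ distinct smooth marked points, such that each contracted component carries at least three \emph{special} points (nodes or markings). Those of degree $d$ form a smooth proper Deligne--Mumford stack $\SMN$, whose coarse space $\AMN$ is a normal projective variety \cite{BM,FP}.

The maps with smooth domain have a much simpler description \cite{P}. Let $\bbP^r_d$ be the projective space of $(r+1)$-tuples of binary forms of degree $d$, and put
\[
P=(\bbP^1)^n\times\bbP^r_d,\qquad G=\Aut(\bbP^1).
\]
Let $U\subset P$ be the open set where the $n$ points are distinct and the forms have no common zero. The maps with smooth domain form the stack $[U/G]$. We ask whether the whole of $\SMN$ is a quotient of $P$.

For $d=r=0$, Kapranov showed that $\overline{M}_{0,n}$ is the Chow quotient of $(\bbP^1)^n$ \cite{Ka}; see also \cite{GG}. For $d>0$ the known answers are less direct. Parker \cite{Pa}, following Hu and Keel \cite{HK}, obtains $\AMN$ as a GIT quotient of the graph space, which is itself a space of stable maps. He needs a linearization with no strictly semistable points, so $d$ must be odd when $n=0$. Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM1,MM2} build these spaces through intermediate moduli spaces, by weighted blow-ups along local embeddings, and compute their Chow rings. Explicit blow-ups and blow-downs leading from $\bbP^r_d\git G$ to $\AM$ are given for $d=2$ in \cite{Ki} and for $d=3$ in \cite{KM}. The GIT construction of Baldwin and Swinarski \cite{BS} works in all genera, but starts from a Hilbert scheme of curves.

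We use the limits introduced by Alexeev and Knutson \cite{AK}. A \emph{$G$-branchvariety} of $P$ is a reduced scheme $Y$ with a $G$-action and a finite equivariant morphism $h:Y\to P$. Flat families of these form a stack $\calB$. A point $x\in U$ gives a $G$-branchvariety $Y_x$, the normalization of the orbit closure $\overline{Gx}$ in the function field of $G$. Its cycle is $|G_x|\cdot[\overline{Gx}]$, and the \emph{Chow quotient} is the closure of the set of these cycles in the Chow variety of $P$. (The general stabilizer $G_x$ is trivial unless $(n,r,d)=(0,1,2)$.) For a closed subscheme $X\subset\bbP^r$, let $X_d\subset\bbP^r_d$ be the scheme of tuples that satisfy the equations of $X$ identically.

\begin{main}
Suppose that $d,r\geq1$, or that $d=0$ and $n\geq3$.
\begin{enumerate}
\item The $Y_x$ with $x\in U$ lie in one connected component $\calB_0$ of $\calB$, and there is a canonical isomorphism of stacks
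\[
\SMN\cong\calB_0.
\]
\item For every closed subscheme $X\subset\bbP^r$, it identifies $\overline{\calM}_{0,n}(X,d)$ with the substack of families in $\calB_0$ that map into $(\bbP^1)^n\times X_d$.
\item $\AMN$ is the normalization of the Chow quotient of $P$ by $G$.
\end{enumerate}
\end{main}

The definition of $\calB_0$ involves no nodal curves, no stability condition and no linearization. Even so, it recovers the automorphism groups of stable maps and the scheme structure of their moduli, for an arbitrary target. Cycles alone do not suffice for this: we will see that the Chow quotient is not normal in general.

For $n=0$ the construction can be written in coordinates. Write a point of $\bbP^r_d$ as $f=\sum_{j=0}^dc_jz^j$ with $c_j\in\bbC^{r+1}$. If $g$ is a $2\times2$ matrix and $\ell$ is a linear form on $\bbP^r_d$, then $\ell(f\circ g)$ is a form of degree $d$ in the four entries of $g$. Four such forms have a resultant
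\[
\Res_{\ell}(f)=\Res\big(\ell_0(f\circ g),\dots,\ell_3(f\circ g)\big),
\]
which is an $SL_2$-invariant of $f$ of degree $4d^3$. Let $A$ be the algebra generated by these resultants. To a monomial of degree $m_j$ in the coordinates of $c_j$ assign the number $\sum_{j<a}(a-j)m_j$, and let $w_a(F)$ be the least such number among the monomials of a polynomial $F$.

\begin{maintwo}
Let $d,r\geq1$. Let $R_k$ be the space of $SL_2$-invariants $F$ of degree $4d^3k$ such that
\[
w_a(F)\geq 2k\,a^3(2d-a)\qquad\text{for } a=1,\dots,d.
\]
Then $R=\bigoplus_kR_k$ is the normalization of $A$, and
\[
\AM=\Proj R.
\]
Moreover, $\AM$ is the normalized blow-up of $\bbP^r_d\git G$ along the ideal generated by the products of $N$ resultants $\Res_\ell$, for any sufficiently divisible $N$.
\end{maintwo}

The goal set in \cite{Pa} was to reach $\AM$ by blowing up a simple projective variety. Theorem 0.2 does this in one step, for even as well as odd $d$. We do not factor this blow-up into ones with smooth centers, and we obtain no new presentation of the Chow ring. Also, while the constructions are independent of the theory of stable maps, our proofs use the known properties of $\SMN$.

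There are precedents for torus actions. Chow quotients of toric varieties are described by polytopes in \cite{KSZ}. For a one-dimensional torus the orbit closures are curves, and Chow quotients are compared with spaces of stable maps in \cite{CS,Kn}. In our case the orbit closures are threefolds. We take their degenerations from the fibers of Parker's forgetful morphism, and the main step is to show that these have no equivariant deformations other than those of the stable map.

Section 1 fixes notation and constructs $\calB$. Section 2 attaches a $G$-branchvariety to each stable map. Theorem 0.1 and its corollaries are proved in Section 3, and Theorem 0.2 in Section 4. The ground field is $\bbC$, and the hypothesis of Theorem 0.1 is in force throughout.

\section{Preliminaries}

Write $\calM=\SMN$. Its dimension is
\[
\dim\calM=(r+1)d+r+n-3.
\]
The universal curve is $\calC=\overline{\calM}_{0,n+1}(\bbP^r,d)$. We denote the universal map by $\mu:\calC\to\bbP^r$ and put $\omega_{\log}=\omega_{\calC/\calM}(\sum p_i)$.

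\subsection{The Linear Sigma Model}

A point of the linear sigma model $P$ is written $x=(z_1,\dots,z_n,[f])$, and $g\in G$ sends it to $(gz_1,\dots,gz_n,[f\circ g^{-1}])$. The \emph{weight} of $x$ at $p\in\bbP^1$ is
\[
m_x(p)=\#\{i: z_i=p\}+\ord_pf,
\]
where $\ord_pf$ is the order of common vanishing of the forms. Let $l_p$ be a linear form vanishing at $p$. The points having weight $n+d$ somewhere form the closed subvariety
\[
Z=\{(p,\dots,p,[c\,l_p^d])\}\cong\bbP^r\times\bbP^1.
\]
For an equivariant morphism $h:Y\to P$, put $Y^\circ=Y\setminus h^{-1}(Z)$ and
\[
S(Y)=\{(y,p)\in Y^\circ\times\bbP^1: m_{h(y)}(p)=0\}.
\]
This is an invariant open subset of $Y^\circ\times\bbP^1$ which surjects onto $Y^\circ$. Evaluating the forms of $h(y)$ at $p$ gives an invariant morphism $\ev:S(Y)\to\bbP^r$.

Let $\frg$ be the Lie algebra of $G$, and let $T\subset G$ be the torus of maps $\lambda(s):z\mapsto z/s$. Thus $\lambda(s)$ sends $f(z)$ to $f(sz)$.

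\subsection{The Graph Space}

The graph space is $\calG=\overline{\calM}_{0,n}(\bbP^r\times\bbP^1,(d,1))$. Like $\calM$, it is a smooth, proper and irreducible stack \cite{BM,FP,KP}, and its dimension is $\dim\calM+3$. One component of the domain, the \emph{handle}, maps isomorphically to $\bbP^1$. The trees attached to it are the \emph{teeth}. There are two morphisms
\[
\begin{CD}
\calG @>{\phi}>> P\\
@V{\pi}VV @.\\
\calM. @.
\end{CD}
\]
The morphism $\pi$ forgets the map to $\bbP^1$ and stabilizes. The birational morphism $\phi$ is Givental's \cite{G}. It records the images of the markings in $\bbP^1$, together with the forms defining the map on the handle, multiplied by $l_p^a$ for each tooth of degree $a$ attached at $p$. The group $G$ acts on $\calG$ over $\calM$ through its action on $\bbP^1$, and $\phi$ is equivariant \cite[Section 1]{Pa}. By stability, each tooth contributes weight at least one, and at least two if it carries a marking.

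It follows that $\phi^{-1}(Z)$ is, as a set, the boundary divisor $E$ on which the handle has degree $0$ in $\bbP^r$, no markings, and a single tooth. The usual description of the boundary gives
\begin{equation}\label{E}
E\cong\calC\times\bbP^1,\qquad \calO_E(-E)\cong\omega_{\log}\boxtimes\Omega_{\bbP^1}.
\end{equation}
Here $\pi|_E$ is the projection to $\calM$, and $\phi|_E=\mu\times\mathrm{id}:E\to Z$.

\subsection{Branchvarieties}

An object of $\calB$ over a scheme $B$ is a flat, finitely presented $B$-scheme $Y$ with geometrically reduced fibers, together with a $G$-action over $B$ and a finite equivariant $B$-morphism $Y\to P\times B$. The morphisms of $\calB$ are the equivariant isomorphisms over $P\times B$. We need the following equivariant form of part of \cite[Theorem 0.4]{AK}.

\begin{proposition}\label{B}
$\calB$ is a separated Deligne--Mumford stack, locally of finite type.
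\end{proposition}
\begin{proof}
Fix an ample $G$-linearized line bundle $L$ on $P$. The stack $\calB$ is covered by the open substacks on which a given power $h^*L^k$ is very ample and has no higher cohomology on fibers. On such a substack the direct image of $h^*L^k$ is a vector bundle with a $G$-action. Since $G$ is linearly reductive, this bundle is locally isomorphic to $W\otimes\calO$ for a locally constant $G$-module $W$. A choice of isomorphism embeds $Y$ as an invariant subscheme of $P\times\bbP(W^*)$. Families with such a choice are therefore represented by a scheme locally of finite type over the $G$-fixed locus of a Hilbert scheme, and our substack is a disjoint union of quotients of such schemes by the groups $\Aut_G(W)$.

A derivation of $\calO_Y$ over $P$ vanishes generically, because $h$ is finite and the characteristic is $0$. It then vanishes everywhere, because $Y$ is reduced. So $\calB$ is Deligne--Mumford.

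The schemes of isomorphisms are separated and of finite type, and we check the valuative criterion as in \cite[Section 2]{AK}. Consider a family over a discrete valuation ring with uniformizer $t$. If $u\in\calO_Y$ and $u/t$ is integral over $\calO_Y$, then $u$ is nilpotent modulo $t$, and so $t$ divides $u$. Hence $\calO_Y$ is the integral closure of $\calO_{P\times B}$ in $\calO_Y[1/t]$. An isomorphism of generic fibers therefore extends uniquely, and the extension remains equivariant.
\end{proof}

\section{Calculations on the Fibers of $\pi$}

We begin by recovering the universal curve from $\calG$ and its map to $P$.

\begin{lemma}\label{torsor}
There is a principal $G$-bundle $\tau:S(\calG)\to\calC$ over $\calM$ with $\mu\circ\tau=\ev$. The morphism $\pi$ is representable.
\end{lemma}
\begin{proof}
The condition $m_{\phi(y)}(p)=0$ says that $p$ is a non-special point of the handle of $y$. Regard it as a new marking $p_{n+1}$. The condition $y\notin E$ then says that the resulting $(n+1)$-pointed map to $\bbP^r$ is stable. So $S(\calG)$ is an open substack of $\overline{\calM}_{0,n+1}(\bbP^r\times\bbP^1,(d,1))$. It classifies an object of $\calC$ together with a degree one map $\nu$ to $\bbP^1$ that is nonconstant on the component containing $p_{n+1}$. Let $\tau$ forget $\nu$.

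In any family, $\nu^*\calO(1)$ and $\calO(p_{n+1})$ have the same degree on each component of each fiber, so they are isomorphic locally on the base. The direct image of $\calO(p_{n+1})$ is a vector bundle of rank two, and to give $\nu$ is to trivialize its projectivization. Thus $\tau$ is a principal $G$-bundle. The morphisms $\mu\circ\tau$ and $\ev$ agree on points, and $S(\calG)$ is reduced, so they are equal.

An automorphism of $y\in\calG^\circ$ fixes the handle pointwise, so it is an automorphism of any $(y,p)\in S(\calG)$. Both $S(\calG)$ and $E$ are representable over $\calM$. Hence $\pi$ is injective on automorphism groups.
\end{proof}

Fix a stable map $\mu:C\to\bbP^r$, and let $F=\calG\times_{\calM}\Spec\bbC$ be the fiber over it. By \eqref{E}, $F\setminus F^\circ$ is the surface $C\times\bbP^1$.

Let $C_v$ be the components of $C$, and $d_v$ their degrees. If $q$ is a node on $C_v$, let $I_q$ and $d_q$ be the set of markings and the degree of the part of $C$ lying beyond $q$, as seen from $C_v$. If $q$ is the marking $p_i$, let $I_q=\{i\}$ and $d_q=0$. A coordinate $y:C_v\xrightarrow{\sim}\bbP^1$ makes $C_v$ the handle of a point $y\in F$. If $\mu|_{C_v}$ is given by forms $u$ in this coordinate, the image of $y$ in $P$ is
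\begin{equation}\label{xv}
x_v=\Big(z_1,\dots,z_n,\Big[u\prod_ql_q^{d_q}\Big]\Big),\qquad z_i=q\ \text{ for } i\in I_q,
\end{equation}
where $q$ runs over the special points of $C_v$. The point $x_v$ determines $u$ and the special points, so its stabilizer is finite by stability.

We will need the limit of $\lambda(s)y$ as $s\to0$. Blow up $C_v\times\bbA^1$ at $z=s=0$, so that $z/s$ becomes a morphism to $\bbP^1$. Attach the markings and the rest of $C$ along the strict transforms of the constant sections. This gives a morphism
\begin{equation}\label{arc}
\bbA^1\to F,\qquad s\mapsto y(s),
\end{equation}
with $y(s)=\lambda(s)y$ for $s\neq0$. The handle of $y(0)$ is the exceptional curve.

\begin{lemma}\label{orbits}\
\begin{enumerate}
\item $F^\circ$ consists of one orbit $O_v\cong G$ for each component $C_v$, and one orbit $O_q\cong G/T$ for each special point $q$ of $C$. The map $\phi$ has finite fibers on $F^\circ$.
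\item $F^\circ$ is reduced. It is smooth except along the orbits $O_q$ of nodes, where two smooth components cross transversally.
\item Let $q\in C_v$ be special, and let $y\in O_v$ be a coordinate with $y(q)=0$. Then $[g,s]\mapsto g\,y(s)$ is an isomorphism $G\times^T\bbA^1\to O_v\cup O_q$.
\end{enumerate}
In particular, the union $V_q$ of $O_q$ with its one or two adjacent orbits $O_v$ is an invariant affine open subset of $F^\circ$.
\end{lemma}
\begin{proof}
By Lemma \ref{torsor}, a point of $F^\circ$ is obtained either by choosing a coordinate on some $C_v$, or by inserting a new component at a special point $q$ and choosing a coordinate on it. In the second case the point is determined by the positions of the two special points of the new component, and these form an ordered pair of distinct points of $\bbP^1$. This gives the list of orbits. The image of $O_v$ is $Gx_v$, of dimension three. A point in the image of $O_q$ has positive weight at two points of $\bbP^1$, so this image has dimension two. This proves (1).

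Both $S(F)\to F^\circ$ and $S(F)\to C$ are smooth and surjective, which gives (2). In (3) we have $y(0)\in O_q$, so the map is a bijective morphism of smooth varieties, and hence an isomorphism. Finally, the irreducible components of $V_q$ are affine by (3), so $V_q$ is affine.
\end{proof}

\begin{lemma}\label{imm}
Let $b\in C$ be a non-special point at which $d\mu\neq0$. At every point of $\{b\}\times\bbP^1\subset F$, the fiber $F$ is smooth and $\phi|_F$ is an immersion.
\end{lemma}
\begin{proof}
The restriction $\pi|_E$ is smooth at such a point, so $\pi$ is too. Thus $F$ is smooth of dimension three there. The surface $C\times\bbP^1$ is immersed in $Z$ at this point. It remains to find a tangent vector to $F$ whose image is not tangent to $Z$.

By equivariance it is enough to treat $(b,\infty)$. This point is $y(0)$ for a coordinate $y$ with $y(b)=0$. If $f=\sum c_jz^j$ is the tuple of forms of $\phi(y)$, then that of $\phi(y(s))$ is
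\[
f(sz)=c_0+s\,c_1z+\cdots.
\]
The vectors $c_0,c_1$ are independent because $d\mu(b)\neq0$. The tangent space at $[c_0]$ to the image of $Z$ in $\bbP^r_d$ is spanned by the constants and $c_0z$, so it does not contain $c_1z$.
\end{proof}

The map $\phi|_F$ need not be finite, since it collapses $C_v\times\bbP^1$ when $d_v=0$. We therefore take the Stein factorization of $\gamma=(\pi,\phi)$:
\[
\calG\xrightarrow{\ \kappa\ }\calY\longrightarrow\calM\times P,\qquad \calY=\Spec\gamma_*\calO_\calG.
\]

\begin{proposition}\label{family}
$\calY$ is a flat family of $G$-branchvarieties over $\calM$. Its fiber $h:Y\to P$ over $\mu$ has the following properties.
\begin{enumerate}
\item $Y$ is Cohen--Macaulay of pure dimension three, and $Y^\circ=F^\circ$ is dense in it.
\item Outside a closed set of dimension at most one, $Y$ is smooth and $h$ is an immersion at every point of $Y\setminus Y^\circ$.
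\item If $\mu$ is given by $x\in U$, then $Y=Y_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may work on an \'etale chart of $\calM$. The action of $G$ descends to $\calY$, and $\calY$ is normal. By Lemma \ref{orbits}, $\gamma$ is finite over $\calM\times(P\setminus Z)$, so $\kappa$ identifies $\calG^\circ$ with $\calY^\circ$.

We claim that $R^i\gamma_*\calO_\calG=0$ for $i>0$. These sheaves are supported on $\calM\times Z$. By the theorem on formal functions, it suffices to show that $R^i\gamma_*\calO_E(-kE)=0$ for all $k\geq0$. By \eqref{E}, this amounts to the vanishing of the higher direct images of $\omega_{\log}^k$ under $\calC\to\calM\times\bbP^r$. By Serre's theorems we may test this by twisting with $\calO_{\bbP^r}(N)$, for $N\gg0$, and pushing forward to $\calM$. Now $\omega_{\log}$ has positive degree on every contracted component. Hence $\omega_{\log}^k\otimes\mu^*\calO(N)$ has nonnegative degree on every component of every fiber. Such a line bundle on a tree of lines has no higher cohomology, and the claim follows.

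So $\calY$ has rational singularities, and is Cohen--Macaulay \cite[Theorem 5.10]{KoM}. Its fibers over the smooth stack $\calM$ have dimension $3=\dim\calY-\dim\calM$. Therefore it is flat over $\calM$, with Cohen--Macaulay fibers of pure dimension three. The set $Y\setminus Y^\circ$ is the image of $C\times\bbP^1$, so $Y^\circ$ is dense. Since $Y^\circ$ is reduced, so is $Y$. This proves the first assertion and (1).

The points in Lemma \ref{imm} are isolated in their fibers under $\gamma$, so $\kappa$ is an isomorphism near them by Zariski's main theorem. The remaining points $b\in C$ have finite image under $\mu$, so they contribute a set of dimension at most one to $Y$. This proves (2).

If $C$ is smooth, then $Y^\circ$ is smooth and contains $O_v\cong G$ as a dense open set. By (1), (2) and Serre's criterion, $Y$ is normal. This proves (3).
\end{proof}

\section{The Canonical Quotient}

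Proposition \ref{family} gives a morphism $\Phi:\calM\to\calB$. We study it first on points and then on tangent spaces.

\begin{lemma}\label{points}
$\Phi$ is fully faithful on $\bbC$-points.
\end{lemma}
\begin{proof}
Let $\alpha:Y\to Y'$ be an isomorphism between the $G$-branchvarieties of $\mu$ and $\mu'$. By Lemma \ref{torsor} it induces an isomorphism
\[
\bar\alpha:C=S(Y)/G\longrightarrow S(Y')/G=C'
\]
commuting with the maps to $\bbP^r$. A tooth carrying a marking has weight at least two. So $O_{p_i}$ is the only two-dimensional orbit of $Y^\circ$ on which the weight at $z_i$ is one. Hence $\bar\alpha(p_i)=p_i'$, and $\bar\alpha$ is an isomorphism of stable maps.

The assignment $\alpha\mapsto\bar\alpha$ respects composition and is left inverse to $\Phi$. It remains to see that it is injective, so suppose that $\bar\alpha$ is the identity. Then $\alpha$ preserves each $O_v$. For $y\in O_v$ we have $\tau(y,p)=y^{-1}(p)$, so $\alpha(y)^{-1}(p)=y^{-1}(p)$ for almost all $p$. Thus $\alpha(y)=y$. The $O_v$ are dense in the reduced scheme $Y$, so $\alpha$ is the identity.
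\end{proof}

\begin{proposition}\label{tangent}
The tangent space to $\calB$ at $\Phi(\mu)$ has dimension at most $\dim\calM$.
\end{proposition}
\begin{proof}
As in Proposition \ref{B}, the map $T_Y\to h^*T_P$ is injective. So first-order deformations of $h$ over open subsets of $Y$ have no automorphisms, and they form a sheaf. This is the coherent sheaf $\calN=\mathcal{E}xt^1(\mathbb{L}_{Y/P},\calO_Y)$, and it lies in an equivariant exact sequence
\[
0\to T_Y\to h^*T_P\to\calN\to\calT^1_Y.
\]
If an equivariant deformation is trivial as a deformation of $h$, then its trivialization is unique, and hence equivariant. The tangent space to $\calB$ therefore embeds in $H^0(Y,\calN)^G$. We bound this space in four steps. Let $\delta$ be the number of nodes of $C$.

\smallskip
\emph{Step 1: a section of $\calN$ that vanishes on $Y^\circ$ is zero.}
Wherever $Y$ is smooth and $h$ is an immersion, $\calN$ is locally free. By Proposition \ref{family}(2), the section therefore vanishes on an open set $j:V\hookrightarrow Y$ whose complement has codimension at least two. Let $\tilde Y$ be the corresponding deformation. Since $Y$ is Cohen--Macaulay, $j_*j^*\calO_Y=\calO_Y$. The sheaf $\calO_{\tilde Y}$ is an extension of $\calO_Y$ by $\calO_Y$, so also $j_*j^*\calO_{\tilde Y}=\calO_{\tilde Y}$. Thus the trivialization over $V$ extends to $Y$, and it is compatible with the maps to $P$ because it is so over $V$.

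\smallskip
\emph{Step 2: smoothing the nodes.}
By Lemma \ref{orbits}(2), the restriction of $\calT^1_Y$ to $Y^\circ$ is a line bundle on the union of the $\delta$ orbits $O_q$ of nodes. An equivariant line bundle on an orbit has at most a one-dimensional space of invariant sections. Let $K\subset H^0(Y,\calN)^G$ consist of the sections whose image in $\calT^1_Y$ vanishes on $Y^\circ$. Then $K$ has codimension at most $\delta$, and it suffices to prove
\begin{equation}\label{goal}
\dim K\leq\dim\calM-\delta.
\end{equation}
Since $V_q$ is affine and $G$ is linearly reductive, each $\sigma\in K$ lifts over $V_q$ to an invariant section $\xi_q$ of $h^*T_P$. We regard the values of $\xi_q$ as $\bbC[\epsilon]$-points of $P$, where $\epsilon^2=0$.

\smallskip
\emph{Step 3: an element of $K$ gives a deformation of $\mu$ that keeps the nodes.}
Let $Q_v$ be the variety parametrizing a morphism $u:\bbP^1\to\bbP^r$ of degree $d_v$ together with distinct points of $\bbP^1$ indexed by the special points of $C_v$. Formula \eqref{xv} defines an equivariant map $Q_v\to P$. Consider the following condition on a first-order deformation $(\tilde z_1,\dots,\tilde z_n,[\tilde f])$ of $x_v$ and a special point $q\in C_v$.
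\begin{itemize}
\item[$(*_q)$] There is a deformation $\tilde q$ of $q$ such that $\tilde z_i=\tilde q$ for $i\in I_q$ and $l_{\tilde q}^{d_q}$ divides $\tilde f$.
\end{itemize}
Choose the coordinate $y$ so that $q=0$, put $a=d_q$, and write $f=\sum_{j\geq a}c_jz^j$ with $c_a\neq0$. The deformation $\tilde q=\epsilon\beta$ in $(*_q)$ is unique. This is clear if $I_q\neq\emptyset$. Otherwise $a>0$, and the coefficient of $z^{a-1}$ in $\tilde f$ is $-\epsilon\beta ac_a$. It follows that $Q_v\to P$ is an immersion, and that the image of its tangent space consists of the deformations satisfying $(*_q)$ for every $q$. Put
\[
\Theta_v=T_{x_v}Q_v/\frg\ \subset\ T_{x_v}P/\frg.
\]
The space on the right is the fiber of $\calN$ at $y$. Adding an element of $\frg$ does not affect $(*_q)$, and $G$ identifies these spaces for different choices of $y$.

Now let $\sigma\in K$, and write $\xi_q(y)=(\tilde z_i,[\sum\tilde c_jz^j])$. Along the curve \eqref{arc}, invariance gives
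\[
\xi_q(y(s))=\Big(\tilde z_i/s,\ \Big[\sum_j s^{j-a}\tilde c_jz^j\Big]\Big)\qquad(s\neq0).
\]
This must be regular at $s=0$. Since some coordinate of $\tilde c_a$ is a unit, we get $\tilde c_j=0$ for $j<a$. Likewise $\tilde z_i=0$ for $i\in I_q$. In other words,
\begin{equation}\label{fixed}
\xi_q(y)\ \text{ satisfies } (*_q) \text{ with } \tilde q=q.
\end{equation}
As this holds for every $q$, the value $\theta_v$ of $\sigma$ on $O_v$ lies in $\Theta_v$.

Evaluating $\tilde u$ at $\tilde q$ gives a linear map $e_q:\Theta_v\to T_{\mu(q)}\bbP^r$, and $e_q(\theta_v)=[\tilde c_a]$. On the other hand, the tuple of forms of $\xi_q(y(0))$ is $\tilde c_az^a$. By invariance, at every point of $O_q$ the tuple of forms of $\xi_q$ is the product of $\tilde c_a$ with a single binary form. So $[\tilde c_a]$ is determined by $\xi_q|_{O_q}$. If $q$ is a node joining $C_v$ and $C_w$, we conclude that
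\begin{equation}\label{match}
e_q(\theta_v)=e_q(\theta_w).
\end{equation}

Let $\Theta\subset\bigoplus_v\Theta_v$ be the subspace defined by \eqref{match}. These $r\delta$ conditions are independent, since applying a vector field on $\bbP^r$ to all the components on one side of a node affects only the condition at that node. If $C_v$ has $k_v$ special points, then $\dim\Theta_v=(r+1)d_v+r+k_v-3$. There are $\delta+1$ components and $\sum k_v=n+2\delta$, so
\[
\dim\Theta=(r+1)d+(r-3)(\delta+1)+n+2\delta-r\delta=\dim\calM-\delta.
\]

\smallskip
\emph{Step 4: the map $K\to\Theta$ is injective.}
Suppose that every $\theta_v$ is zero, so that $\sigma$ vanishes on each $O_v$. Since $h$ may ramify along $O_q$, we must rule out a section supported there.

Keep the notation of Step 3. We have $\xi_q(y)=\eta\cdot x_v$ for some $\eta\in\frg$. By \eqref{fixed} and the uniqueness of $\tilde q$, the vector field $\eta$ vanishes at $0\in\bbP^1$. So $\eta$ is tangent to the stabilizer of $0$, which is generated by $T$ and the maps $n_t:z\mapsto z/(1+tz)$. This group acts on $O_v$ by right translations $gy\mapsto gg'y$. We have $\lambda(s)n_t=n_{ts}\lambda(s)$. Hence, in the chart of Lemma \ref{orbits}(3), the elements $\lambda(t)$ and $n_t$ act by
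\[
[g,s]\mapsto[g,ts]\qquad\text{and}\qquad[g,s]\mapsto[gn_{ts},s].
\]
Both maps extend over $s=0$ and fix $O_q$ pointwise. So the invariant vector field on $O_v$ with value $\eta\cdot y$ at $y$ extends to $O_v\cup O_q$ and vanishes along $O_q$.

If $q$ is a node, the same holds on the other branch, and the two vector fields glue because both vanish on the transverse intersection. In either case we obtain a vector field on $V_q$ whose image in $h^*T_P$ equals $\xi_q$ on a dense open set, and hence everywhere. So $\sigma$ vanishes on $V_q$. It therefore vanishes on $Y^\circ$, and is zero by Step 1. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem 0.1]
(1) The stack $\calM$ is proper and $\calB$ is separated, so $\Phi$ is proper. By Lemma \ref{points} it is representable and finite. Its image is thus closed and irreducible, of dimension $\dim\calM$. By Proposition \ref{tangent}, $\calB$ is smooth of that dimension at every point of the image. So the image is a connected component $\calB_0$, and $\calB_0$ is smooth. It contains the $Y_x$ by Proposition \ref{family}(3). Over an \'etale chart of $\calB_0$, Lemma \ref{points} shows that $\Phi$ is a finite bijective morphism of smooth varieties. In characteristic $0$ such a morphism is an isomorphism.

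(2) Take a family of stable maps over a scheme $B$, with curve $C_B$ and branchvariety $Y_B$. Let $H$ be a homogeneous equation of $X$. Then $H(f(p))$ is a section of a line bundle on $Y_B\times\bbP^1$, and $Y_B$ maps into $(\bbP^1)^n\times X_d$ exactly when all these sections vanish. The scheme $Y_B\times\bbP^1$ is flat over $B$ with reduced fibers, and $S(Y_B)$ is dense in each fiber. So $S(Y_B)$ is schematically dense, and the sections vanish exactly when $\ev:S(Y_B)\to\bbP^r$ factors through $X$. By Lemma \ref{torsor}, this happens exactly when $C_B\to\bbP^r$ factors through $X$.

(3) Since $\calY$ is flat over the normal stack $\calM$, the cycles $h_*[Y]$ define a morphism from $\calM$ to the Chow variety \cite[Section I.3]{Ko}. It factors through $\AMN$, and its image is the Chow quotient. By Lemma \ref{orbits},
\begin{equation}\label{cycle}
h_*[Y]=\sum_v|G_{x_v}|\cdot[\overline{Gx_v}].
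\end{equation}
The cycle thus determines the list of components $C_v$, each with its special points and its map to $\bbP^r$. These can be glued and marked in only finitely many ways, so the morphism is finite. It is injective on the locus of smooth domains, so it is birational onto its image. As $\AMN$ is normal, it is the normalization.
\end{proof}

The cases $d=r=0$ and $d=r=1$ give $\overline{M}_{0,n}$ and the Fulton--MacPherson space $\bbP^1[n]$. In the first of these, Kapranov's theorem says that no normalization is needed. Our first corollary shows that it is needed in general.

\begin{corollary}
If $r\geq2$ and $d\geq4$, the Chow quotient of $\bbP^r_d$ by $G$ is not normal.
\end{corollary}
\begin{proof}
Fix $d$ distinct lines through a point of $\bbP^r$, and attach them to a contracted component. The isomorphism classes of such stable maps are in bijection with $M_{0,d}$. By \eqref{xv} and \eqref{cycle}, the cycle depends only on the image in $M_{0,d}/S_d$. So the normalization map is not injective.
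\end{proof}

The second corollary replaces the blow-ups and contractions of stable reduction by one integral closure.

\begin{corollary}
Let $x$ be a $\bbC((t))$-point of $U$, and let $Y$ be the normalization of $P\times\Spec\bbC[[t]]$ in the function field of $G_{\bbC((t))}$, taken along the orbit map of $x$. Then $x$ extends to a family of stable maps over $\bbC[[t]]$ if and only if the special fiber of $Y$ is reduced. In that case the family is $\ev:S(Y)/G\to\bbP^r$.
\end{corollary}
\begin{proof}
The generic fiber of $Y$ is $\Phi(x)$, by the argument for Proposition \ref{family}(3). If the special fiber is reduced, then $Y$ is a family in $\calB$. It lies in $\calB_0$ because its generic fiber does, and we apply Theorem 0.1 and Lemma \ref{torsor}. Conversely, if $x$ extends, then applying $\Phi$ gives a family with reduced special fiber. By the proof of Proposition \ref{B}, that family is the integral closure $Y$.
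\end{proof}

\section{Rings of Invariants}

In this section $n=0$, so that $P=\bbP^r_d$. The boundary of $\calG$ consists of irreducible divisors $D_1,\dots,D_d$, where the general point of $D_a$ has one tooth, of degree $a$. To write the Chow quotient in coordinates, we compute orders of vanishing along these divisors.

Choose $c_0,\dots,c_d$ so that the tuples of forms $\sum_{j\leq a}c_jz^j$ and $\sum_{j\geq a}c_jz^{j-a}$, of degrees $a$ and $d-a$, both have no base points. Put
\[
f_t=\sum_{j<a}t^{a-j}c_jz^j+\sum_{j\geq a}c_jz^j.
\]

\begin{lemma}\label{order}
If $F$ is a nonzero homogeneous $SL_2$-invariant, then $\ord_{D_a}\phi^*F=w_a(F)$. For general $c_j$, this number is also $\ord_{t=0}F(f_t)$.
\end{lemma}
\begin{proof}
Blowing up $z=t=0$ turns $f_t$ into a family in $\calG$ over a neighborhood of $t=0$. On the special fiber, the two tuples above give the maps on the tooth and on the handle. The total space is smooth at the node, so this arc is transverse to $D_a$. Up to the action of $G$, every point of $D_a$ with two components arises in this way. Since $F$ is invariant, $\ord_{D_a}\phi^*F=\ord_{t=0}F(f_t)$ for general $c_j$. The substitution $f\mapsto f_t$ multiplies a monomial by $t^{\sum_{j<a}(a-j)m_j}$, so this order is $w_a(F)$.
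\end{proof}

In the next lemma we resolve the orbit map by blowing up a line in the space of matrices, as Aluffi and Faber do for a single binary form \cite{AF}.

\begin{lemma}\label{res}
For general $\ell_0,\dots,\ell_3$ we have $w_a(\Res_\ell)=2a^3(2d-a)$.
\end{lemma}
\begin{proof}
Let $\bbP^3$ be the projective space of $2\times2$ matrices, and write a matrix $g$ as a pair $(\alpha,\beta)$ of binary linear forms. Then
\[
f_t\circ g=\sum_{j<a}t^{a-j}c_j\alpha^j\beta^{d-j}+\sum_{j\geq a}c_j\alpha^j\beta^{d-j}.
\]
The coefficients of this expression span a linear system on $\bbP^3\times\Delta$, where $\Delta$ is a small neighborhood of $0\in\bbA^1$. They vanish to order $a$ along the line $\Lambda=\{\alpha=t=0\}$, and have no other common zero over $t=0$. Blow up $\Lambda$, with exceptional divisor $e$. At a point of $e$ with normal direction $(\alpha',t')$, the leading term is
\[
\beta^{d-a}\sum_{j\leq a}c_j\,\alpha'^{\,j}(t'\beta)^{a-j}.
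\]
This is nonzero, because $\beta\neq0$, the pair $(\alpha',t'\beta)$ is nonzero, and $\sum_{j\leq a}c_jz^j$ has no base point. So the system has fixed part $ae$, and its moving part has no base points. The special fiber has dimension three. After shrinking $\Delta$, four general members of the moving part therefore have no common point.

It follows that the four divisors $\ell_i(f_t\circ g)=0$ in $\bbP^3\times\Delta$ meet only over $t=0$. The degree of their refined intersection product is $\ord_{t=0}\Res_\ell(f_t)$. Indeed, over the affine space of quadruples of forms, the four universal divisors meet transversally, in a variety that maps birationally onto the resultant hypersurface. Pulling back to $\Delta$ commutes with this pushforward and with intersecting by the divisors \cite[Theorems 6.2 and 6.4]{F}.

We compute the degree on the blow-up. Let $H$ be the hyperplane class of $\bbP^3$. The normal bundle of $\Lambda$ is $\calO(1)^2\oplus\calO$, so $H^3e=H^2e^2=0$, $He^3=1$ and $e^4=2$. The product of the four moving parts is zero. The remaining terms are supported on $e$, and their sum is the expansion of
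\[
(dH)^4-(dH-ae)^4,
\]
which has degree $4da^3-2a^4$.
\end{proof}

\begin{proof}[Proof of Theorem 0.2]
For $f\in U$, the map $g\mapsto f\circ g$ is a finite morphism $\bbP^3\to P$, and this is the branchvariety $Y_f$. The Chow form of its cycle is $(\ell_0,\dots,\ell_3)\mapsto\Res_\ell(f)$; see \cite[Chapters 3 and 4]{GKZ}. Hence the Chow quotient, embedded by Chow forms, is $\Proj A$.

Let $\calL$ be the pullback of $\calO(1)$ to $\AM$. By Theorem 0.1(3), $\calL$ is ample and its section ring is the normalization of $A$. The sections of $\pi^*\calL$ that come from $\Proj A$ have no common zero, and on $U$ they are the resultants. So $\pi^*\calL$ is the moving part of the linear system spanned by the $\phi^*\Res_\ell$. By Lemmas \ref{order} and \ref{res},
\[
\pi^*\calL\cong\phi^*\calO(4d^3)\Big(-\sum_{a=1}^d2a^3(2d-a)D_a\Big).
\]
We have $\pi_*\calO_\calG=\calO_\calM$, since $\calM$ is normal and the general fiber of $\pi$ is connected. We also have $\phi_*\calO_\calG=\calO_P$. Therefore $H^0(\calL^k)$ is the space of forms $F$ of degree $4d^3k$ with $\ord_{D_a}\phi^*F\geq2ka^3(2d-a)$ for all $a$. Such a form is invariant, because $F/\Res_\ell^k$ is pulled back from $\calM$. Lemma \ref{order} now gives $H^0(\calL^k)=R_k$. This proves the assertions about $R$.

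Next we need a morphism $\AM\to P\git G$. For odd $d$ it is constructed in \cite{Pa}, and the following argument covers all $d$. A point $f$ is semistable if $m_f(p)\leq d/2$ for all $p$, and stable if these inequalities are strict \cite[Section 2]{Pa}. Every stable map has a component with $x_v$ semistable. To find one, start at any component and cross a node $q$ whenever $d_q>d/2$. No node is crossed twice, so the walk ends. Thus $\phi^{-1}(P^{ss})\to\calM$ is surjective. It is flat, since both stacks are smooth and the fibers have dimension three.

Over the locus of smooth domains, $\phi^{-1}(P^{ss})\to\calM$ is the principal bundle $U\to[U/G]$. So the two pullbacks of $\phi^{-1}(P^{ss})\to P\git G$ to the fiber square over $\calM$ agree over that locus. By flatness they agree everywhere. The map therefore descends to a morphism $\AM\to P\git G$, which is birational because $U\subset P^s$.

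Choose $N$ so that $\calO(4d^3N)$ descends to a line bundle on $P\git G$. The blow-up of the ideal generated by the products of $N$ resultants is the closure of the graph of $P\git G\dashrightarrow\Proj A$. The space $\AM$ maps birationally onto this closure. The map is finite, because its composition with the projection to $\Proj A$ is finite. Hence $\AM$ is the normalization of the blow-up.
\end{proof}

The same argument applies to the ordinary resultant, and expresses Kontsevich's numbers through classical invariants.

\begin{corollary}
Let $I_k$ be the space of $SL_2$-invariants $F$ of three binary forms of degree $d$ such that $\deg F=2dk$ and $w_a(F)\geq ka^2$ for $a=1,\dots,d$. The number of rational plane curves of degree $d$ through $3d-1$ general points is
\[
N_d=\lim_{k\to\infty}\frac{(3d-1)!\,\dim I_k}{k^{3d-1}}.
\]
\end{corollary}
\begin{proof}
Let $\calL'$ be the pullback of $\calO(1)$ under the morphism that sends a point of $\overline{M}_{0,0}(\bbP^2,d)$ to its image cycle in $\bbP^2$. It is globally generated, and its top self-intersection is $N_d$ \cite{FP}. On $U$ this morphism is given by the Sylvester resultants of pairs of linear combinations of the three forms, which have degree $2d$.

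Two general combinations of the forms of $f_t$ define curves in $\bbP^1\times\Delta$ of multiplicity $a$ at $z=t=0$, and their strict transforms are disjoint over $t=0$. Their resultant therefore has order $a^2$. As in the proof of Theorem 0.2, we get $H^0(\calL'^k)=I_k$. The formula follows from asymptotic Riemann--Roch.
\end{proof}

\end{document}
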